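\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
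\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title[Optimal partial classicality]{Partial Classicality of Hilbert Modular Forms:\\ the Optimal Slope Bound and Companion Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any totally real field and at any prime $p$, we show that an overconvergent Hilbert modular form is classical in the direction of an embedding $\tau$ when its slope at the corresponding prime $\fp$ is less than $(k_\tau-1)/e_\fp$. The bound is optimal, and nothing is assumed about the other weights or primes. The proof combines analytic continuation with a removable singularity theorem. We also show that partial classicality can be tested one embedding at a time, and that a cuspidal eigenform of any finite slope with $k_\tau\ge2$ is $\tau$-classical unless it is in the image of a partial theta operator.
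\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An overconvergent elliptic eigenform of weight $k$ and slope less than $k-1$ is classical. This theorem of Coleman \cite{Col} was reproved by Buzzard \cite{Buz} and Kassaei \cite{Kas06}, who used $U_p$ to continue the form over the whole modular curve.

Now let $F$ be totally real of degree $g\ge2$, and let $\Sigma=\coprod_{\fp\mid p}\Sigma_\fp$ be its set of $p$-adic embeddings. Write $e_\fp$ and $f_\fp$ for the ramification index and residue degree of $\fp$. Analytic continuation gives classicality theorems for Hilbert modular forms \cite{Sas,Kas16,PS,Bij}, but the slope bounds deteriorate as $[F_\fp:\QQ_p]$ grows. For cusp forms, the expected bound was reached cohomologically by Tian--Xiao \cite{TX} when $p$ is unramified, and by Boxer--Pilloni \cite{BP} in general.

For $p$ unramified and $I\subseteq\Sigma$, Breuil \cite{Bre} introduced $I$-classical forms. They range from the overconvergent forms ($I=\varnothing$) to the classical ones ($I=\Sigma$). The following criterion is known.

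\begin{mainthm}[Hsu \cite{Hsu}]\label{A0}
Let $p$ be unramified in $F$, and let $f$ be overconvergent of weight $k\in\ZZ^\Sigma$ and Iwahori level. If $U_\fp f=a_\fp f$ and $\val_p(a_\fp)<\inf_{\tau\in I\cap\Sigma_\fp}k_\tau-f_\fp$ for every $\fp\mid p$, then $f$ is $I$-classical.
\end{mainthm}

We define $I$-classicality for every $p$ and for $p$-adic weights by means of the Hodge--Tate period map (Definition~\ref{def:cl}). For finite slope forms in the setting of Theorem~\ref{A0}, our definition is equivalent to Breuil's (Proposition~\ref{prop:compare}). Our main result is the following.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{A}
Let $p$ be any prime and $I\subseteq\Sigma$. Let $f$ be overconvergent of weight $k\in\mathbb C_p^\Sigma$, with $k_\tau\in\ZZ$ for $\tau\in I$. Suppose that, whenever $I\cap\Sigma_\fp\neq\varnothing$, $f$ is a generalized $U_\fp$-eigenvector whose eigenvalue satisfies
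\[
\val_p(a_\fp)<\frac1{e_\fp}\inf_{\tau\in I\cap\Sigma_\fp}(k_\tau-1).
\]
Then $f$ is $I$-classical.
\end{mainthm}

\begin{remark}
The form need not be cuspidal or a Hecke eigenform. It may have any nebentypus at $p$, and it need not have finite slope at the primes not meeting $I$. For every $F$, $p$, $\tau$ and $k_\tau\ge2$, the theorem becomes false if $<$ is replaced by $\le$ (Corollary~\ref{cor:sharp}; the counterexamples are generalized eigenforms). The bound was predicted by Breuil \cite[Proposition 4.3]{Bre} for $p$ unramified and $I$ a union of sets $\Sigma_\fp$. Whether the weights outside $I$ can be non-integral is asked in \cite{Hsu}.
\end{remark}

The next result reduces the proof to a single embedding. It involves no Hecke operator.

\begin{mainthm}[Theorem~\ref{thm:union}]\label{B}
An overconvergent form which is $I$-classical and $J$-classical is $(I\cup J)$-classical.
\end{mainthm}

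Together with Theorem~\ref{A} and Proposition~\ref{prop:compare}, this answers the question on $I\cup J$ raised in \cite{Hsu} after \cite[Conjecture 3.2(ii)]{Bre}. Beyond the bound of Theorem~\ref{A}, we prove that partial classicality can fail only in the presence of a companion form. Let $\theta_\tau$ be the operator $q^\xi\mapsto\tau(\xi)q^\xi$ on $q$-expansions, and let $k^\tau$ be obtained from $k$ by replacing $k_\tau$ with $2-k_\tau$.

\begin{mainthm}[Theorem~\ref{thm:companion}]\label{C}
Let $p$ be any prime, and let $k\in\ZZ^\Sigma$ have entries of equal parity, with $k_\tau\ge2$. Let $f$ be an overconvergent cuspidal Hecke eigenform for $\mathrm{GL}_2/F$ of weight $k$, Iwahori level and finite slope. If $f$ is not $\tau$-classical, then $f=\theta_\tau^{k_\tau-1}f'$ for an overconvergent cuspidal eigenform $f'$ of weight $k^\tau$.
\end{mainthm}

Here is the source of the improved bound, for $p$ inert. The form $f$ extends automatically in the direction $\tau$, away from a closed set $Z$. On the boundary of the $m$-th neighborhood of $Z$, Kassaei's decomposition of $U_p^m$ writes $f$ as a regular section plus an error of size $|p^{k_\tau-g}/a_p|^m$. Earlier arguments require this error to tend to zero. We allow it to grow, because $Z$ is thin. Near $Z$ the Hecke correspondence expands $g-1$ directions, which forces a volume form to have K\"ahler seminorm $O(|p|^{m(g-1)})$. The residues which obstruct the extension of $f$ are bounded by the product of the two quantities, which is $O(|p^{k_\tau-1}/a_p|^m)$.

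Apart from \cite{Hsu}, the closest work is \cite{BP}. We borrow from it the idea of following $U_\fp$ on the flag variety and of exploiting the affineness of the period map. Boxer and Pilloni prove optimal slope bounds for interior local cohomology by $p$-adic interpolation. Those bounds should also lead to Theorem~\ref{A} for cusp forms having finite slope at every prime. Our proof of Theorem~\ref{A} uses no families. Partial classicality for unions of sets $\Sigma_\fp$ is studied in \cite{BSW,DH}. Ding \cite{Ding} proves that small slope implies a partial de Rham property, and Jiang \cite{Jiang} proves classicality of eigensystems under a de Rham hypothesis. Galois representations play no role here. The idea that theta operators govern classicality comes from \cite{Col,Bre}, and Theorem~\ref{C} uses a multiplicity formula of the kind found in \cite{TX,Urb}. We do not determine which forms in the image of $\theta_\tau^{k_\tau-1}$ are $\tau$-classical.

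Section~\ref{sec:forms} contains the definitions, and Section~\ref{sec:main} the proofs of Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:degrees} makes the comparison with Breuil's definition. Section~\ref{sec:companion} treats companion forms and optimality.

\subsection*{Notations}
Put $C=\mathbb C_p$, with $|p|=p^{-1}$ and $\val_p(p)=1$. Put $\fo=\cO_F\otimes\ZZ_p$ and $F_p=F\otimes\QQ_p$. We write $\tau$-classical for $\{\tau\}$-classical.

Analytic spaces are Berkovich spaces over $C$. Affinoids are strict, radii lie in $|C^\times|$, and $\BB$ is the closed unit disc. We use three properties of relative interiors \cite[\S2.5]{Ber}: they are preserved by base change; $\Int(W/W'')\subseteq\Int(W/W')$ for $W\to W'\to W''$; and a morphism of affinoids with empty relative boundary is finite.

\section{Partially classical overconvergent forms}\label{sec:forms}

\subsection{Hilbert modular varieties}
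Fix $N\ge4$ prime to $p$ and a fractional ideal $\fc$. Let $Y$ be the analytification of the moduli space over $C$ of $\fc$-polarized abelian varieties $A$ with real multiplication by $\cO_F$ and $\mu_N$-level structure. A fixed totally positive element of $\fc$ generating $\fc\otimes\ZZ_p$ gives a polarization $\lambda$ of degree prime to $p$. Fixing a generator of the target of the Weil pairing, we can speak of symplectic $\fo$-bases $(v_1,v_2)$ of $T_pA$.

For $K\subseteq\mathrm{SL}_2(\fo)$ open, let $Y_K\to Y$ classify $K$-orbits of such bases. Let $\cY_K\subseteq Y_K$ be the locus of good reduction, which is compact. Let $X_K$ be the minimal compactification. It is normal and has finitely many cusps. Put $X_\infty=\varprojlim X_K$, a compact topological space. Let $\Iw$ be the stabilizer of $\fo v_1$ modulo $\prod_{\fp\mid p}\fp$, and $K_n$ the stabilizer of $v_1$ modulo $p^n$.

The Hodge bundle is $\bigoplus_\sigma\omega_\sigma$, and Kodaira--Spencer identifies $\Omega^1_Y$ with $\bigoplus_\sigma\omega_\sigma^2$.

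\subsection{Hodge--Tate coordinates}
Let $s_{i,\sigma}\in\omega_\sigma$ be the components of the image of $v_i$ under the Hodge--Tate map $T_pA\to\omega_{A^\vee}\cong\omega_A$. Put $z_\sigma=s_{2,\sigma}/s_{1,\sigma}$ and $\cP=(\PP^1)^\Sigma$. For $c\in\PP^1(F_p)$, call $\{z_\sigma\ne\sigma(c)\text{ for all }\sigma\}\cong\mathbb A^g$ a \emph{big cell}. The big cells cover $\cP$.

We use the following facts from \cite[\S3.3, \S4.1]{Sch}. See \cite[\S5]{BHW} for the Hilbert case and \cite[\S1]{PS2} for the toroidal boundary.
\begin{itemize}
\item[(H1)] Locally on the tower of toroidal compactifications, $s_{1,\sigma}$ and $s_{2,\sigma}$ are uniform limits of sections of finite level. They have no common zero, and they define a continuous equivariant map $z\colon X_\infty\to\cP$.
\item[(H2)] For $K$-stable $D\subseteq\cP$, let $X_K(D)$ be the image of $z^{-1}(D)$. If $D$ is a closed polydisc in a big cell, then $X_K(D)$ is affinoid for small $K$. The coordinates of the cell are uniform limits of functions on these affinoids.
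\item[(H3)] Cusps and points of bad reduction map to $\PP^1(F_p)$.
\end{itemize}
In \cite{Sch}, (H2) is stated for standard affinoids. Their translates under $\mathrm{SL}_2(F_p)$ exhaust each big cell, and the property passes to rational subdomains.

We give $\omega_\sigma$ the norm for which $\max(|s_{1,\sigma}|,|s_{2,\sigma}|)=1$. It descends to a continuous norm on $Y$, and induces norms $|\cdot|$ on the bundles $\Omega^i$.

The next lemma is a finite level form of the principle that $z$ behaves like a finite map, which is used by Caraiani--Scholze \cite{CS}.

\begin{lemma}\label{lem:finite}
Let $D$ be an affinoid domain in a big cell, and let $D_i\subseteq D$ be finitely many affinoid subdomains. For $K$ small there is a finite morphism $\phi\colon X_K(D)\to D$, as close to $z$ as we wish, such that $\phi^{-1}(D_i)=X_K(D_i)$.
\end{lemma}
\begin{proof}
Take a closed polydisc $D'$ in the cell which is a neighborhood of $D$. By (H2), choose $\phi\colon X_K(D')\to\mathbb A^g$ close to $z$. An affinoid domain is a finite union of rational domains, so membership in it is unaffected by small perturbations. Hence $\phi^{-1}(D)=X_K(D)$, and likewise for the $D_i$. Now $X_K(D')$ is a neighborhood of $X_K(D)$ in the proper space $X_K$. Therefore $X_K(D)\subseteq\Int(X_K(D')/\mathbb A^g)$, and $X_K(D)\to D$ has empty relative boundary.
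\end{proof}

\subsection{Hilbert modular forms}
Let $k\in C^\Sigma$. Take $R>1$ so large that each $(1+x)^{k_\sigma}$ converges for $|x|\le1/R$ and is congruent to $1$ there. Put $\Delta=\{|z|>R\}\subseteq\PP^1$, an open disc around $\infty$. We enlarge $R$ freely.

If $k_\sigma\notin\ZZ$, we define $\omega_\sigma^{k_\sigma}$ only where $z_\sigma\in\Delta$. It is generated \'etale locally by symbols $s^{k_\sigma}$ of norm one, where $s$ is a section of $\omega_\sigma$ with $|s/s_{2,\sigma}-1|\le1/R$. The transition functions are $(s/s')^{k_\sigma}$. This makes sense at level $K_n$ for $n$ large. For integral $k_\sigma$ it recovers the usual power.

Let $\omega^k=\bigotimes\omega_\sigma^{k_\sigma}$, extended across the cusps by direct image. By (H1), the line bundle extends to toroidal compactifications of deep level. Pushing forward and taking invariants gives a coherent extension across the cusps of $X_K$. Since $X_K$ is normal and $g\ge2$, its double dual is $\omega^k$. Thus $\omega^k$ is coherent and reflexive.

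Suppose that an affinoid $W\subseteq X_K$ is finite over a polydisc with ring of functions $\cT$. Then $M=\Gamma(W,\omega^k)$ is a reflexive $\cT$-module. Generators $\ell_i$ of its dual therefore give an exact sequence $0\to M\to\cT^a\to\cT^b$, which stays exact over affinoid subdomains. So for a section $f$ over the preimage of a nonempty subdomain,
\begin{equation}\label{eq:test}
f\text{ extends to }W\iff \ell_i(f)\in\cT\text{ for all }i.
\end{equation}

Let $\cM_k$ be the direct image under $z$ of the sheaf $\varinjlim_K\omega^k$ on $X_\infty$. It is defined where $z_\sigma\in\Delta$ for all non-integral $k_\sigma$. Near a compact set, a section of $\cM_k$ comes from a finite level.

\begin{definition}\label{def:cl}
An \emph{overconvergent form of weight $k$} is a germ of $\cM_k$ at $\infty=(\infty,\dots,\infty)$ which is invariant under $v_2\mapsto v_2+bv_1$ for all $b\in\fo$. If $k_\tau\in\ZZ$ for $\tau\in I$, the form is \emph{$I$-classical} if it extends to a neighborhood of $(\PP^1)^I\times\{\infty\}^{\Sigma\setminus I}$.
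\end{definition}

The fiber $z^{-1}(\infty)$ is the ordinary locus on which $v_1$ spans the multiplicative part. So, by Koecher's principle, the forms of \cite{Hsu} are overconvergent in this sense. So are the forms of $p$-adic weight of \cite{AIP}, by \cite{BHW}, with $k$ the derivative of the weight character. Every overconvergent form is $K_n$-invariant for large $n$. By GAGA, $\Sigma$-classical forms are classical.

\begin{lemma}\label{lem:identity}
A section of $\cM_k$ over a connected open set is zero if one of its germs is zero.
\end{lemma}
\begin{proof}
Consider a point in the closure of the open set where the germs vanish. Take a connected affinoid neighborhood $D$ in a big cell, and a closed polydisc $D_1\subseteq D$ on which the section vanishes. Apply Lemma~\ref{lem:finite}. Each connected component of $X_K(D)$ is normal of dimension $g$. It therefore surjects onto $D$ and meets $X_K(D_1)$. So the section vanishes on $D$.
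\end{proof}

In particular, extensions to connected open sets are unique. They inherit the invariance properties and Hecke relations of the germ.

\subsection{$U_\fp$-operators}
Fix $\fp\mid p$ and a totally positive generator $\varpi$ of some power $\fp^h$, $h\ge1$. Put $\epsilon=p^{-h/e_\fp}$, so that $|\sigma(\varpi)|=\epsilon$ for $\sigma\in\Sigma_\fp$.

For $m\ge1$ and $b\in\fo$, let $H_{m,b}\subseteq A[p^\infty]$ be the $\fo$-module generated by $\varpi^{-m}(v_2+bv_1)$. Let $\pi\colon A\to A'$ be the quotient by $H_{m,b}$. Give $A'$ the induced tame level structure, the polarization $\lambda'$ with $\pi^\vee\lambda'\pi=\varpi^m\lambda$, and the basis $(\pi v_1,\varpi^{-m}\pi(v_2+bv_1))$. This defines a map $\psi_{m,b}$ from the tower to itself.

Functoriality of the Hodge--Tate map gives $\pi^*s'_{1,\sigma}=\sigma(\varpi)^ms_{1,\sigma}$ and $\pi^*s'_{2,\sigma}=s_{2,\sigma}+\sigma(b)s_{1,\sigma}$. Hence
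\begin{equation}\label{eq:z}
z_\sigma\circ\psi_{m,b}=\sigma(\varpi)^{-m}(z_\sigma+\sigma(b)).
\end{equation}
Moreover $\pi^*$ is an isometry on $\omega_\sigma$ for $\sigma\notin\Sigma_\fp$, and for $\sigma\in\Sigma_\fp$ it multiplies norms by
\begin{equation}\label{eq:norm}
\frac{\max(\epsilon^m,|z_\sigma+\sigma(b)|)}{\max(1,|z_\sigma|)}.
\end{equation}
The Kodaira--Spencer map is $s^2\mapsto\langle s,\nabla s\rangle_\lambda$. So on the summand $\omega_\sigma^2$ of $\Omega^1$,
\begin{equation}\label{eq:KS}
\text{pullback of differentials by }\psi_{m,b}\text{ equals }\sigma(\varpi)^{-m}(\pi^*)^{\otimes2}.
\end{equation}

The operator $U$ on overconvergent forms, and its powers, are given by
\[
U^mf=N_{F/\QQ}(\varpi)^{-m}\sum_{b\in\fo/\varpi^m}\pi^*(f\circ\psi_{m,b}).
\]
The usual operator $U_\fp$ permutes the polarization modules. Its $h$-th power preserves $\fc$, and acts there as $U$ for a suitable $\varpi$, up to a $p$-adic unit. We say that $f$ has \emph{finite slope at $\fp$} if $C[U]f$ is finite dimensional and $U$ is invertible on it. Its \emph{slopes at $\fp$} are then the numbers $\val_p(a)/h$, where $a$ runs over the eigenvalues of $U$ on this space.

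\section{Partial classicality}\label{sec:main}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $f$ be an overconvergent form of weight $k\in C^\Sigma$, and let $I\subseteq\Sigma$. Suppose that for all $\fp\mid p$ and $\tau\in I\cap\Sigma_\fp$, we have $k_\tau\in\ZZ$, and $f$ has finite slope at $\fp$ with all slopes less than $(k_\tau-1)/e_\fp$. Then $f$ is $I$-classical.
\end{theorem}

\subsection{Automatic analytic continuation}
We start with two extension results which need no slope bound.

\begin{theorem}\label{thm:union}
An overconvergent form is $I$-classical if and only if it is $\tau$-classical for every $\tau\in I$.
\end{theorem}
\begin{proof}
One implication is trivial. For the other, we may assume by induction that $|I|\ge2$ and that $f$ is $(I\setminus\{\tau\})$-classical for all $\tau\in I$. For $R$ large, $f$ then extends to each set
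\[
\{z_\tau\in\Delta,\ z_\sigma\in\Delta\text{ for }\sigma\notin I\},\qquad\tau\in I.
\]
These extensions glue by Lemma~\ref{lem:identity}. Choose $c\in\QQ_p$ and radii $R<R_1<R_2<|c|<R_3$. The polydisc
\[
D=\{|z_\tau|\le R_2\text{ for }\tau\in I,\ |z_\sigma|\ge R_3\text{ for }\sigma\notin I\}
\]
lies in the big cell attached to $c$. Apply Lemma~\ref{lem:finite} to $D$ and the subdomains $D_\tau=D\cap\{|z_\tau|\ge R_1\}$, $\tau\in I$.

Each $\ell_i(f)$ is a function on $\bigcup D_\tau$. Its Laurent expansion on $\bigcap D_\tau$ contains no negative power of $z_\tau$, because it is regular on $D_{\tau'}$ for $\tau'\ne\tau$. By \eqref{eq:test}, $f$ extends from $\bigcup D_\tau$ to $D$. It is now defined on $(\PP^1)^I\times\{|z|>R_3\}^{\Sigma\setminus I}$.
\end{proof}

\begin{lemma}\label{lem:auto}
Suppose that $f$ has finite slope at $\fp$ and extends to $\prod_\sigma\cU_\sigma$, where each $\cU_\sigma$ is $\Delta$, $\PP^1\setminus\sigma(\fo)$ or $\PP^1$. Let $\tau\in\Sigma_\fp$ satisfy $k_\tau\in\ZZ$ and $\cU_\tau=\Delta$. Then every element of $C[U]f$ extends to the product in which $\cU_\tau$ is replaced by $\PP^1\setminus\tau(\fo)$.
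\end{lemma}
\begin{proof}
By \eqref{eq:z}, the given product is stable under all $\psi_{m,b}$. So each $f'\in C[U]f$ extends to it. The formula $f'=U^m(U^{-m}f')$ then extends $f'$ to the region where $|z_\tau+\tau(b)|>R\epsilon^m$ for all $b$. Let $m\to\infty$.
\end{proof}

\begin{remark}\label{rem:level}
Let $k\in\ZZ^\Sigma$, and let $f$ be $I$-classical, of Iwahori level, and of finite slope at every $\fp$. By the lemma, $f$ extends to $\cU^I=\{z_\sigma\notin\sigma(\fo)\text{ for all }\sigma\notin I\}$. The extension is invariant under $\Gamma_0(p^n)$ for some $n$. Since $U$ lowers the level from $\Gamma_0(\fp^{j+1})$ to $\Gamma_0(\fp^j)$ for $j\ge1$, the extension is $\Iw$-invariant.
\end{remark}

\subsection{Norm estimates}
For $x\in Y_K$ and $\alpha\in\Omega^i\otimes\cH(x)$, put
\[
\|\alpha\|_x=\inf\max_j|a_j|\,|u_{j1}(x)|\cdots|u_{ji}(x)|.
\]
The infimum is over all expressions $\alpha=\sum_ja_j\,du_{j1}\wedge\dots\wedge du_{ji}$, with $a_j\in\cH(x)$ and $u_{jl}$ analytic near $x$. This is a version of Temkin's K\"ahler seminorm \cite{Tem}.

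By definition, this seminorm does not increase under pullback by a morphism, and it is submultiplicative for exterior products. Using finitely many coordinate charts, we get $\|\cdot\|\le c_1|\cdot|$ on $\cY_K$ for some constant $c_1$. Define
\[
\rho(x)=\|\gamma\|_x/|\gamma|_x\qquad\text{for any nonzero }\gamma\in\Omega^g\otimes\cH(x).
\]
We first show that the seminorm controls traces.

\begin{lemma}\label{lem:trace}
Let $W\subseteq X_K$ be an affinoid domain, and let $(t_1,\dots,t_g)\colon W\to\BB^g$ be finite. Let $x$ lie above the Gauss point $\eta$. For $a\in\cH(x)$ we have
\[
|\Tr_{\cH(x)/\cH(\eta)}a|\le\|a\,dt_1\wedge\dots\wedge dt_g\|_x.
\]
In particular, $\rho(x)>0$.
\end{lemma}
\begin{proof}
Put $E=\cH(\eta)$ and $L=\cH(x)$. Both fields have value group $|C^\times|$. The derivations $\partial_i=\partial/\partial t_i$ of $E$ preserve its valuation ring $E^\circ$. Their unique extensions to $L$ compute the differentials of functions near $x$. After rescaling, it suffices to prove
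\begin{equation}\label{eq:int}
\Tr_{L/E}\bigl(a\det(\partial_iu_j)\bigr)\in E^\circ\qquad\text{for }a,u_1,\dots,u_g\in L^\circ.
\end{equation}

The field $E$ is stable \cite[\S3.6.2, \S5.3.2]{BGR}, so $[L:E]$ is the degree of the residue extension $\tilde L/\tilde E$. Hence $L^\circ$ is finite free over $E^\circ$, with special fiber $\tilde L$. Writing $\tilde L$ as a tower of simple extensions presents it with $n$ generators and $n$ relations. Lift the generators to $y_1,\dots,y_n\in L^\circ$. By flatness, the relations lift to polynomials $P_1,\dots,P_n\in E^\circ[Y_1,\dots,Y_n]$ vanishing at $y$. By Nakayama's lemma, they define $L^\circ$ in a localization of $E^\circ[Y]$.

Let $P_Y=(\partial P_j/\partial Y_l)(y)$ and $\delta=\det P_Y$. For a finite free complete intersection, Tate's theorem \cite[Appendix]{MR} gives a linear form $\ell\colon L^\circ\to E^\circ$ with $\Tr(\cdot)=\ell(\delta\,\cdot)$. Thus $\delta\ne0$ and $\Tr(\delta^{-1}L^\circ)\subseteq E^\circ$.

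Write $u_j=V_j(y)$ with $V_j\in E^\circ[Y]$. Let $\partial P$ and $\partial V$ be the matrices obtained by applying the $\partial_i$ to coefficients and evaluating at $y$. Differentiating $P(y)=0$ gives $\partial u=\partial V-V_YP_Y^{-1}\partial P$. Therefore
\[
\delta\det(\partial u)=\det\begin{pmatrix}P_Y&\partial P\\V_Y&\partial V\end{pmatrix}\in L^\circ,
\]
which proves \eqref{eq:int}. For the last assertion, take $a=1$.
\end{proof}

From now on fix $\tau\in\Sigma_\fp$, put $d=\#\Sigma_\fp$, and fix a radius $1<r<p^{1/e_\fp}$. Where $|z_\tau|\le r$, define
\[
u=\min_{b\in\fo}|z_\tau-\tau(b)|.
\]
The group $\Iw$ acts on this disc by isometries preserving $\tau(\fo)$. So $u$ descends to a continuous function at every level $K\subseteq\Iw$.

On the open set $\{u<p^{1/e_\fp}\epsilon^m\}$, exactly one class $b\in\fo/\varpi^m$ satisfies $|z_\tau+\tau(b)|<p^{1/e_\fp}\epsilon^m$. We call it \emph{special}. It is locally constant, and the subgroup $H_{m,b}$ is unchanged when the basis is moved by $\Iw$. Dividing by this subgroup therefore defines a morphism $\psi_m$ on the corresponding open subset of $Y_K$. Note that $K$ does not depend on $m$.

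Call an affinoid domain $D\subseteq\cP$ \emph{adapted} if it lies in a big cell, and if on $D$ we have $|z_\tau|\le r$ and $z_\sigma\notin\sigma(\fo)$ for all $\sigma\in\Sigma_\fp\setminus\{\tau\}$.

\begin{lemma}\label{lem:thin}
Let $D$ be adapted and $K$ small. There is a constant $c$ such that, for all $m\ge1$ and all $x\in X_K(D)\cap\cY_K$ with $u(x)\le r\epsilon^m$,
\[
\rho(x)\le c\,\epsilon^{m(d-1)}.
\]
\end{lemma}
\begin{proof}
The point $x'=\psi_m(x)\in Y$ has good reduction. Let $\alpha$ generate the fiber at $x'$ of the line bundle $\bigotimes_{\sigma\in\Sigma_\fp\setminus\{\tau\}}\omega_\sigma^2\subseteq\Omega^{d-1}$. For these $\sigma$, the factor \eqref{eq:norm} is bounded below on $D$, independently of $m$ and $b$. So \eqref{eq:KS} gives a constant $c_2>0$ with
\[
|\psi_m^*\alpha|\ge c_2\epsilon^{-m(d-1)}|\alpha|.
\]
On the other hand, $\|\psi_m^*\alpha\|_x\le\|\alpha\|_{x'}\le c_1|\alpha|$. Let $\beta$ generate the fiber at $x$ of the product of the remaining $\omega_\sigma^2$, so that $\|\beta\|_x\le c_1|\beta|$. Taking $\gamma=\psi_m^*\alpha\wedge\beta$ gives $\rho(x)\le c_1^2c_2^{-1}\epsilon^{m(d-1)}$.
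\end{proof}

\subsection{Analytic continuation across the singular set}
Let $D$ be adapted and $W\subseteq X_K(D)$ an affinoid domain. Inside $W$, put
\[
Z=\{u=0\},\qquad S_m=\{u\le r\epsilon^m\},\qquad \partial S_m=\{u=r\epsilon^m\}.
\]
By (H3), $\partial S_m\subseteq\cY_K$. The following result takes the place of Kassaei's gluing lemma.

\begin{proposition}\label{prop:remove}
Suppose that there is a finite morphism $(t,y)\colon W\to\BB\times\BB^{g-1}$ with $|t|<1$ on $Z$. Let $f$ be a section of $\omega^k$ on $W\setminus Z$. If there are sections $G_m$ on $S_m$ with
\[
\epsilon^{m(d-1)}\,|f-G_m|_{\partial S_m}\longrightarrow0,
\]
then $f$ extends to $W$.
\end{proposition}
\begin{proof}
We consider only $m$ so large that $|t|<1$ on $S_m$.

\emph{Step 1: an equation for $S_m$.}
Choose an open normal subgroup $K'\subseteq K$ and a function $\tilde z$ on $X_{K'}(D)$ with $|\tilde z-z_\tau|<\epsilon^m$. Fixing representatives $b$, put
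\[
Q=\prod_{\kappa\in K/K'}\ \prod_{b\in\fo/\varpi^m}(\kappa^*\tilde z-\tau(b))\in\cO(W).
\]
The function $\Phi(v)=\prod_b\max(v,|\tau(b)|)^{[K:K']}$ is strictly increasing for $v\ge\epsilon^m$. We have $|Q|=\Phi(u)$ where $u\ge\epsilon^m$, and $|Q|\le\Phi(\epsilon^m)$ elsewhere. After scaling $Q$, we get
\[
S_m=\{|Q|\le1\},\qquad\partial S_m=\{|Q|=1\}.
\]

Since $\{|t|<1\}\subseteq\Int(W/\BB^{g-1})$, the morphism $(Q,y)\colon S_m\to\BB^g$ has empty relative boundary, and so is finite. Similarly, suppose that a connected component of $\{|Q|\ge1\}$ lay in $\{|t|<1\}$. Then $(Q^{-1},y)$ would map it finitely, hence surjectively, to $\BB^g$. This is absurd, as $Q^{-1}$ has no zero. Thus
\begin{equation}\label{eq:meets}
\text{every connected component of }\{|Q|\ge1\}\text{ meets }\{|t|=1\}.
\end{equation}

\emph{Step 2: moving the contour.}
Let $\gamma$ be a $g$-form on $\{|Q|\ge1\}$. Its trace under $(t,y)$ is a $g$-form on $\{|t|=1\}\times\BB^{g-1}$. Let $\res_t\gamma\in\cO(\BB^{g-1})$ be the coefficient of $t^{-1}dt\wedge dy$ in this trace. Define $\res_Q\gamma$ in the same way from $(Q,y)$ on $\partial S_m$. We claim that
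\begin{equation}\label{eq:res}
\res_t\gamma=\res_Q\gamma.
\end{equation}

Both sides are continuous in $\gamma$. The forms $\gamma_0/Q^n$, with $\gamma_0$ regular on $W\cap Y_K$, are dense. Also $Q^{-n}$ is a limit of products $\prod_i(Q-c_i)^{-1}$ with distinct small $c_i$. By partial fractions, we may assume $\gamma=\gamma_0/(Q-c)$ with $|c|<1$. By continuity, it suffices to compare values at $y_0$ when $(Q,y)$ is \'etale above the $C$-point $(c,y_0)$. In that case,
\[
(\res_Q\gamma)(y_0)=\sum_{Q(x)=c,\ y(x)=y_0}\frac{\gamma_0}{dQ\wedge dy}(x).
\]
The curve $y=y_0$ is smooth at each such $x$, and the term at $x$ is the residue of $\gamma/dy$ there.

The trace of a regular form is regular, also at the images of the cusps since $g\ge2$. So on the line $y=y_0$, the trace of $\gamma$ under $(t,y)$ has poles only at the points $t(x)$. Trace along a finite map of smooth curves preserves residues. Hence $(\res_t\gamma)(y_0)$ is the same sum, and \eqref{eq:res} follows.

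\emph{Step 3: vanishing of the residues.}
Let $\varphi$ be a section of $\Omega^g\otimes\omega^{-k}$ on $W\cap Y_K$. It is bounded on the compact set $W\cap\cY_K$. Since $G_m\varphi$ is regular on $S_m$, \eqref{eq:res} gives
\[
\res_t(f\varphi)=\res_Q((f-G_m)\varphi).
\]
A Laurent coefficient is bounded by the Gauss norm, and the points of $S_m$ above the Gauss point lie in $\partial S_m$. So Lemmas~\ref{lem:trace} and~\ref{lem:thin} give
\[
|\res_t(f\varphi)|\le\sup_{\partial S_m}\bigl(\rho\,|f-G_m|\,|\varphi|\bigr)=O\bigl(\epsilon^{m(d-1)}|f-G_m|_{\partial S_m}\bigr).
\]
Letting $m\to\infty$, we obtain $\res_t(f\varphi)=0$. The same holds for all $t^n\varphi$ with $n\ge0$, so $\Tr(f\varphi)$ is regular on $\BB^g$.

By duality for the finite morphism $(t,y)$, every $\cO(\BB^g)$-linear form on $\Gamma(W,\omega^k)$ is $\Tr(\,\cdot\,\varphi)/(dt\wedge dy)$ for some $\varphi$. By \eqref{eq:test}, the restriction of $f$ to $\{|t|=1\}$ extends to $W$. By \eqref{eq:meets}, the extension equals $f$ on all of $W\setminus Z$.
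\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}
By Theorem~\ref{thm:union}, we may assume $I=\{\tau\}$. Put $V=C[U]f$ and $f_m=U^{-m}f\in V$. The eigenvalues $a$ of $U$ on $V$ satisfy $|a|>\epsilon^{k_\tau-1}$, so
\begin{equation}\label{eq:slope}
\epsilon^{m(k_\tau-1)}|f_m|\longrightarrow0
\end{equation}
for every seminorm on $V$. By Lemma~\ref{lem:auto}, the elements of $V$ extend to $(\PP^1\setminus\tau(\fo))\times\Delta^{\Sigma\setminus\{\tau\}}$. They are all invariant under some $K_n$.

For $R'>R$ large, the polydisc
\[
D=\{|z_\tau|\le r,\ |z_\sigma|\ge R'\text{ for }\sigma\ne\tau\}
\]
is adapted. Put $W=X_K(D)$ with $K\subseteq K_n$ small. Lemma~\ref{lem:finite} gives a finite morphism $(t,y)\colon W\to\BB^g$ with $\{|t|=1\}=\{|z_\tau|=r\}$. In particular, $|t|<1$ on $Z$.

Following \cite{Kas06,Hsu}, separate the special term in $f=U^mf_m$ over $S_m\setminus Z$:
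\[
f=N_{F/\QQ}(\varpi)^{-m}\pi^*(f_m\circ\psi_m)+G_m.
\]
For non-special $b$, \eqref{eq:z} gives $|z_\tau\circ\psi_{m,b}|>1$ on $S_m$. Hence $G_m$ is regular on all of $S_m$.

The map $\psi_m$ sends $\partial S_m$ into the locus over the fixed compact set $D_1=D\cap\{|z_\tau|=r\}$. On $\partial S_m$, the map $\pi^*$ multiplies norms by $r\epsilon^m$ on $\omega_\tau$, by \eqref{eq:norm}. It is an isometry on the other factors of $\omega^k$. Therefore
\[
\epsilon^{m(d-1)}|f-G_m|_{\partial S_m}\le\epsilon^{m(d-1)}\epsilon^{-md}(r\epsilon^m)^{k_\tau}|f_m|_{D_1}=r^{k_\tau}\epsilon^{m(k_\tau-1)}|f_m|_{D_1}.
\]
This tends to zero by \eqref{eq:slope}. By Proposition~\ref{prop:remove}, $f$ extends to $W$, and so it is $\tau$-classical. \qed

\section{Comparison with directional degrees}\label{sec:degrees}

In this section $p$ is unramified and $k\in\ZZ^\Sigma$. A point $(A,H)$ of $\cY_{\Iw}$ has directional degrees $\deg_\sigma H\in[0,1]$ \cite[\S2.2]{Hsu}. For an isogeny $\pi$, the degree $\deg_\sigma\ker\pi$ is the valuation of $\pi^*$ on the integral lattices of $\omega_\sigma$. Put
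\[
\cY\cF_I=\{\deg_\sigma=1\text{ for all }\sigma\notin I\}.
\]
In \cite{Bre,Hsu}, a form is called $I$-classical if it extends from $\cY\cF_\varnothing$ to a strict neighborhood of $\cY\cF_I$. We use three known facts.
\begin{itemize}
\item[(D1)] For $\sigma\in\Sigma_\fp$, the function $\sum_{j=0}^{f_\fp-1}p^{f_\fp-1-j}\deg_{\mathrm{Frob}^j\circ\sigma}$ does not decrease under the $U_\fp$-correspondence \cite{Kas16,PS}; see \cite[\S2.4]{Hsu}.
\item[(D2)] Every connected component of $\cY\cF_{\{\tau\}}$ meets $\cY\cF_\varnothing$. This follows from the description of the strata of the special fiber in \cite[\S2.6]{GK}; compare \cite[\S2.3]{Hsu}.
\item[(D3)] At a point of good reduction where $z_\sigma\in\{0,\infty\}$ for all $\sigma\in\Sigma_\fp$, we have $\deg_\sigma=1$ for those $\sigma\in\Sigma_\fp$ with $z_\sigma=\infty$. Indeed, by \cite[Theorem B]{SW}, $A[\fp^\infty]$ splits according to the basis $(v_1,v_2)$, and the first factor has dimension one at these $\sigma$.
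\end{itemize}

\begin{lemma}\label{lem:connected}
Suppose $d\ge2$. Let $\cN\subseteq Y_{\Iw}$ be a connected open set lying over $\cU^{\{\tau\}}$, and put $Z=\{z_\tau\in\tau(\fo)\}$. Then $\cN\setminus Z$ is connected.
\end{lemma}
\begin{proof}
Let $x\in\cN\cap Z$. A lift of $x$ to a small level has an affinoid neighborhood $W\subseteq X_K(D)$ mapping into $\cN$, with $D$ adapted. Since $d\ge2$, (H3) shows that $Z\cap W\subseteq\cY_K$. Lemma~\ref{lem:thin} then gives $\rho=0$ on $Z\cap W$.

Take a Noether normalization $W\to\BB^g$. By Lemma~\ref{lem:trace}, the image of $Z\cap W$ avoids the Gauss point. In particular, $Z$ is nowhere dense in $\cN$. By compactness, the image lies in $\{|P|<1\}$ for a polynomial $P$ of Gauss norm one. After a linear change of coordinates, we may assume that the reduction of $P$ is monic in the first variable. Replacing that coordinate by $P$ gives a finite morphism as in Proposition~\ref{prop:remove}.

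Apply that proposition with $k=0$ and $G_m=0$. It shows that any idempotent function on $\cN\setminus Z$ extends to $W$. The extension is idempotent, and $Y_K\to Y_{\Iw}$ is open. So the function is constant near $x$ off $Z$. It thus extends to a locally constant function on $\cN$, and is constant.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $f$ have Iwahori level and finite slope at every $\fp\mid p$. Then $f$ is $I$-classical in the sense of Definition~\ref{def:cl} if and only if it is $I$-classical in the sense of Breuil.
\end{proposition}
\begin{proof}
Assume that $f$ satisfies Definition~\ref{def:cl}. By Remark~\ref{rem:level}, it is enough to show that $\cY\cF_I$ lies in the open set $X_{\Iw}(\cU^I)$.

Let $\sigma\in\Sigma_\fp\setminus I$, and let $x\in\cY\cF_I$ be defined over a finite extension of $\QQ_p$. By (D1), every point of the forward $U_\fp$-orbit of $x$ satisfies
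\[
\deg_\sigma\ge\delta:=1-(p^{-1}+\dots+p^{1-f_\fp})>0.
\]
The kernel of each step therefore has $\deg_\sigma\le1-\delta$. So $\deg_\sigma H_{m,b}\le(1-\delta)hm$ for all $b$. On the other hand, our norm and the integral norm on $\omega_\sigma$ are comparable on $\cY_{\Iw}$. If $|z_\sigma+\sigma(b)|<\epsilon^m$, then \eqref{eq:norm} gives $\deg_\sigma H_{m,b}\ge hm-O(1)$, uniformly in $x$. This is impossible for a fixed large $m$. Such points $x$ are dense, so $z_\sigma$ has distance at least $\epsilon^m$ from $\sigma(\fo)$ on all of $\cY\cF_I$.

Conversely, let $f'$ extend $f$ to a strict neighborhood of $\cY\cF_I$. By Theorem~\ref{thm:union}, we may assume $I=\{\tau\}$. By Koecher's principle, $f'$ extends over the tubes of the adjacent cusps. If $d=1$, then by (D3) its domain is a neighborhood of the image of $z^{-1}(\PP^1\times\{\infty\})$, and we are done.

Let $d\ge2$. Choose an open neighborhood $\cN$ of $\cY\cF_{\{\tau\}}$ lying over $\cU^{\{\tau\}}$ on which $f'$ is defined. By (D2), we may assume that each of its components meets $\cY\cF_\varnothing$. By Remark~\ref{rem:level}, $f$ is defined on $\cN\setminus Z$, and by Lemma~\ref{lem:connected} it equals $f'$ there.

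By (D3), $\cN$ contains the image of the fiber over the point with $z_\tau=0$ and all other coordinates $\infty$. Since $z$ is a closed map, $f$ extends to a neighborhood of that point. By translation invariance, it extends near all of $\tau(\fo)\times\{\infty\}$. So $f$ is $\tau$-classical.
\end{proof}

\section{Companion forms and optimality}\label{sec:companion}

\subsection{A multiplicity formula}
The prime $p$ is again arbitrary. Fix $w\in\ZZ$. We consider weights $k\in\ZZ^\Sigma$ with all $k_\sigma\equiv w\pmod2$, and put $\nu_\sigma=(w-k_\sigma)/2$. For $J\subseteq\Sigma$, let $k^J$ be obtained by replacing $k_\sigma$ with $2-k_\sigma$ for $\sigma\in J$.

Let $S_k^\dagger$ be the space of overconvergent cusp forms for $\mathrm{GL}_2/F$ of weight $(k,w)$, tame level $\Gamma_1(N)$ and Iwahori level at $p$. Let $S_k$ be the subspace of classical cusp forms. An element of $S_k^\dagger$ is a tuple $(f_\fc)$ indexed by the narrow class group. We call it $I$-classical if each $f_\fc$ is.

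Choose uniformizers $\varpi_\fp$ of the $F_\fp$. Let $\TT$ be the polynomial algebra on the Hecke operators away from $p$, including those at $N$, and the operators $T_\fp=\varpi_\fp^\nu U_\fp$. This is the normalization coming from cohomology with coefficients in $V_k=\bigotimes_\sigma(\mathrm{Sym}^{k_\sigma-2}\otimes\det^{\nu_\sigma})$.

We use the following results of \cite{AIP,AIP2}, in the description given by \cite{BHW}. As $\nu$ varies over characters of $\fo^\times$, the cusp forms of fixed small radius are the fibers of projective Banach modules. The $U_\fp$ and the operators away from $p$ act on these modules and have integral eigenvalues. The operator $U_p=\prod U_\fp^{e_\fp}$ is compact.

Finally, an eigenform is determined up to a scalar by its $\TT$-eigenvalues. Its $\xi$-th coefficient on a given component is $\xi^{-\nu}$ times the corresponding Hecke eigenvalue, up to a factor independent of $\xi$ and $k$. Consequently, if eigenforms $f\in S_k^\dagger$ and $f'\in S_{k^\tau}^\dagger$ have the same eigenvalues, then $f=\theta_\tau^{k_\tau-1}f'$ after scaling.

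For a character $\chi$ of $\TT$ with all $\chi(T_\fp)\ne0$, let $n_k(\chi)$ and $n_k^{\mathrm{cl}}(\chi)$ be the dimensions of its generalized eigenspaces in $S_k^\dagger$ and $S_k$. Versions of the next formula appear in \cite{TX} for $p$ unramified and in \cite{Urb} for overconvergent cohomology. We include a proof valid for all $p$.

\begin{proposition}\label{prop:BGG}
If $k$ is non-parallel and all $k_\sigma\ge2$, then $n_k^{\mathrm{cl}}(\chi)=\sum_{J\subseteq\Sigma}(-1)^{|J|}n_{k^J}(\chi)$.
\end{proposition}
\begin{proof}
For such $k$, every classical form is cuspidal. The cohomology of the Hilbert modular variety with coefficients in $V_k$ is concentrated in degree $g$, where it is $S_k^{\oplus2^g}$ as a Hecke module \cite{Har}.

Let $T$ be a monomial in the generators of $\TT$, in which each $T_\fp$ has exponent $m_\fp\ge1$. Compute cohomology using a finite triangulation of the Borel--Serre compactification, averaging from a neat tame level if necessary. On cochains, $T$ acts by matrices whose entries are rational combinations of elements of its double coset at $p$. These matrices do not depend on $k$; compare \cite[\S4.2]{Urb}. Taking alternating traces gives a finite sum
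\begin{equation}\label{eq:Lef}
\Tr(T\mid S_k)=\sum_\gamma c_\gamma\Tr(\gamma\mid V_k),
\end{equation}
with $\gamma\in\mathrm{GL}_2(F_p)$ and $c_\gamma\in\QQ$ independent of $k$.

Each $\gamma_\fp$ lies in the Iwahori double coset of $\mathrm{diag}(1,\varpi_\fp^{m_\fp})$, so its trace is a unit. Thus $\gamma$ has eigenvalues $\alpha\in\fo^\times$ and $\beta\in\varpi_T\fo^\times$, where $\varpi_T=(\varpi_\fp^{m_\fp})_\fp$. Put
\[
E_k(\gamma)=\prod_\sigma\frac{\sigma(\alpha\beta)^{\nu_\sigma}\sigma(\alpha)^{k_\sigma-1}}{\sigma(\alpha-\beta)}.
\]
The character formula reads $\Tr(\gamma\mid V_k)=\sum_J(-1)^{|J|}E_{k^J}(\gamma)$.

Now let $k$ be any weight of the given parity. Apply \eqref{eq:Lef} in the weights $k+2\cdot j!\,(1,2,\dots,g)$, divide by the corresponding factors $\varpi_T^\nu$, and let $j\to\infty$. These weights converge to $k$ in weight space. By Theorem~\ref{thm:main} and Remark~\ref{rem:level}, the difference between the normalized classical and overconvergent traces tends to zero. The normalized terms with $J\ne\varnothing$ also tend to zero. By continuity of the trace in families,
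\[
\Tr(T\mid S_k^\dagger)=\sum_\gamma c_\gamma E_k(\gamma).
\]

For $k$ as in the statement, it follows that $\Tr(T\mid S_k)=\sum_J(-1)^{|J|}\Tr(T\mid S_{k^J}^\dagger)$. This holds for all $T$ in the ideal generated by $T_0=\prod T_\fp$. If the multiplicity formula failed, then among the characters where it fails, only finitely many would have maximal $|\chi(T_0)|$. Choose $T'\in\TT$ equal to $1$ at one of these and $0$ at the others. The trace identity for $T'T_0^j$ gives a contradiction as $j\to\infty$.
\end{proof}

\subsection{Companion forms}

\begin{theorem}\label{thm:companion}
Suppose $k_\tau\ge2$. The generalized $\chi$-eigenspace of $S_k^\dagger$ contains a Hecke stable space of $\tau$-classical forms of dimension $n_k(\chi)-n_{k^\tau}(\chi)$. In particular, a finite slope eigenform $f\in S_k^\dagger$ which is not $\tau$-classical equals $\theta_\tau^{k_\tau-1}f'$ for an eigenform $f'\in S_{k^\tau}^\dagger$.
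\end{theorem}
\begin{proof}
We deform the weights other than $k_\tau$. For $a$ in a small closed disc $\DD$ around $0$, put $k(a)_\tau=k_\tau$ and $k(a)_\sigma=k_\sigma+2a$ for $\sigma\ne\tau$. This means that the character $\nu$ is multiplied by $x\mapsto\prod_{\sigma\ne\tau}\exp(-a\log\sigma(x))$. The ring $\Lambda=\cO(\DD)$ is a principal ideal domain.

Let $\mu$ exceed the $U_p$-slope of $\chi$ in weight $k$. After shrinking $\DD$, the slope $\le\mu$ part $M$ of the family of weight $k(a)$ is finite free over $\Lambda$. So is the slope $\le\mu-k_\tau+1$ part $M'$ of the family of weight $k(a)^\tau$. On $M'$ we multiply the action of $U_\fp$ by $\tau(\varpi_\fp)^{k_\tau-1}$, where $\tau\in\Sigma_\fp$.

Call $a$ \emph{large} if $a=j!$ with $j$ sufficiently large. For such $a$, apply Proposition~\ref{prop:BGG} to the characters of slope $\le\mu$ in weight $k(a)$. The terms with $J\not\subseteq\{\tau\}$ vanish, since they would have negative slope. Hence, up to semisimplification,
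\begin{equation}\label{eq:ss}
M_a/S_{k(a)}^{\le\mu}\cong M'_a.
\end{equation}
Moreover, by Theorem~\ref{thm:main}, every element of $M_a$ is $\sigma$-classical for all $\sigma\ne\tau$. By Theorem~\ref{thm:union}, the $\tau$-classical elements of $M_a$ are therefore exactly $S_{k(a)}^{\le\mu}$.

We next show that the obstruction to $\tau$-classicality is analytic in $a$. For each $\fc$, take $W$ and $(t,y)$ as in Section~\ref{sec:finish}. The proof of Lemma~\ref{lem:auto} extends the elements of $M$ to $(W\setminus Z)\times\DD$. The construction of $\omega^k$ and the test \eqref{eq:test} apply equally on $W\times\DD$, which is finite over $\BB^g\times\DD$. For $f\in M$, expand the functions $\ell_i(f_\fc)$ on $\{|t|=1\}$ in the variables $t,y$. The coefficients of the monomials with negative $t$-exponent define a $\Lambda$-linear map
\[
\ob\colon M\longrightarrow\prod\Lambda.
\]
Let $M^\tau$ be its kernel. The quotient $M/M^\tau$ is torsion free, hence free.

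By \eqref{eq:test} and \eqref{eq:meets}, every specialization of an element of $M^\tau$ is $\tau$-classical. Conversely, suppose that $f\in M$ specializes at $a$ to a classical form. Then each $\ell_i(f_\fc)$ specializes to a function which is regular away from the images of the cusps, hence everywhere. So $\ob(f)$ vanishes at $a$.

The map induced by $\ob$ on $M/M^\tau$ is injective. By considering a nonzero maximal minor, we see that it remains injective at all but finitely many $a$. We conclude that
\[
M^\tau_a=S_{k(a)}^{\le\mu}\qquad\text{for all large }a.
\]
These $a$ are Zariski dense in $\DD$, so $M^\tau$ is Hecke stable. By \eqref{eq:ss} and the same density, each Hecke operator has the same characteristic polynomial on $M/M^\tau$ as on $M'$. Specializing at $a=0$, we find that the $\chi$-part of $M_0^\tau$ has dimension $n_k(\chi)-n_{k^\tau}(\chi)$.

Finally, if an eigenform $f$ with character $\chi$ is not $\tau$-classical, then $n_{k^\tau}(\chi)>0$. So $S_{k^\tau}^\dagger$ contains an eigenform $f'$ with character $\chi$, and $f=\theta_\tau^{k_\tau-1}f'$ after scaling.
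\end{proof}

\subsection{Optimality of the slope bound}

\begin{corollary}\label{cor:sharp}
Let $\tau\in\Sigma_\fp$. Let $k$ have entries of equal parity, with $2\le k_\tau<k_\sigma$ for all $\sigma\ne\tau$. For a suitable $N$, there is a generalized eigenform in $S_k^\dagger$ which is not $\tau$-classical, and whose slope is $(k_\tau-1)/e_\fp$ at $\fp$ and $0$ at the other primes above $p$.
\end{corollary}
\begin{proof}
Choose a weight $k'$ with all entries at least $2$ in the same component of weight space as $k^\tau$. Take a CM extension of $F$ in which every prime above $p$ splits, and a $p$-ordinary CM type. A Hecke character of the corresponding infinity type, with conductor prime to $p$, gives an ordinary cusp form of weight $(k',w)$ and some tame level $N$.

The coefficients of the Fredholm series of $U_p$ are bounded by one on this component, which is an open polydisc. So the reduction of the series is constant, and the dimension of the ordinary part is constant too. Hence $S_{k^\tau}^\dagger$ contains an ordinary eigenform. Let $\chi$ be its character.

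In weight $k$, the character $\chi$ has the stated slopes. If $J\not\subseteq\{\tau\}$, it has a negative slope in weight $k^J$, so $n_{k^J}(\chi)=0$. Proposition~\ref{prop:BGG} gives
\[
n_k(\chi)=n_k^{\mathrm{cl}}(\chi)+n_{k^\tau}(\chi)>n_k^{\mathrm{cl}}(\chi).
\]
So some generalized $\chi$-eigenform is not classical. By Theorem~\ref{thm:main}, it is $\sigma$-classical for every $\sigma\ne\tau$. By Theorem~\ref{thm:union}, it is not $\tau$-classical.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIP} F.~Andreatta, A.~Iovita, V.~Pilloni, \emph{On overconvergent Hilbert modular cusp forms}, Ast\'erisque 382 (2016).
\bibitem{AIP2} F.~Andreatta, A.~Iovita, V.~Pilloni, \emph{The adic, cuspidal, Hilbert eigenvarieties}, Res. Math. Sci. 3 (2016).
\bibitem{BSW} D.~Barrera Salazar, C.~Williams, \emph{Parabolic eigenvarieties via overconvergent cohomology}, Math. Z. 299 (2021).
\bibitem{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, AMS, 1990.
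\bibitem{Bij} S.~Bijakowski, \emph{Formes modulaires surconvergentes, ramification et classicit\'e}, Ann. Inst. Fourier 67 (2017).
\bibitem{BHW} C.~Birkbeck, B.~Heuer, C.~Williams, \emph{Overconvergent Hilbert modular forms via perfectoid modular varieties}, arXiv:1902.03985.
\bibitem{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{BP} G.~Boxer, V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.
\bibitem{Bre} C.~Breuil, \emph{Conjectures de classicit\'e sur les formes de Hilbert surconvergentes de pente finie}, unpublished note, 2010.
\bibitem{Buz} K.~Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. 16 (2003).
\bibitem{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).
\bibitem{Col} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).
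\bibitem{DH} M.~Dimitrov, C.-Y.~Hsu, \emph{Eigenvariety for partially classical Hilbert modular forms}, arXiv:2403.09784.
\bibitem{Ding} Y.~Ding, \emph{$\mathcal L$-invariants, partially de Rham families and local-global compatibility}, arXiv:1508.07420.
\bibitem{GK} E.~Goren, P.~Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. 670 (2012).
\bibitem{Har} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$}, Invent. Math. 89 (1987).
\bibitem{Hsu} C.-Y.~Hsu, \emph{Partial classicality of Hilbert modular forms}, arXiv:2109.00470.
\bibitem{Jiang} Y.~Jiang, \emph{Classicality for Hilbert modular forms}, arXiv:2605.18426; \emph{Fontaine operators and Vinberg semigroups}, arXiv:2611.35340.
\bibitem{Kas06} P.~Kassaei, \emph{A gluing lemma and overconvergent modular forms}, Duke Math. J. 132 (2006).
\bibitem{Kas16} P.~Kassaei, \emph{Analytic continuation of overconvergent Hilbert modular forms}, Ast\'erisque 382 (2016).
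\bibitem{MR} B.~Mazur, L.~Roberts, \emph{Local Euler characteristics}, Invent. Math. 9 (1970).
\bibitem{PS} V.~Pilloni, B.~Stroh, \emph{Surconvergence et classicit\'e: le cas Hilbert}, J. Ramanujan Math. Soc. 32 (2017).
\bibitem{PS2} V.~Pilloni, B.~Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'e. 40 (2016).
\bibitem{Sas} S.~Sasaki, \emph{Analytic continuation of overconvergent Hilbert eigenforms in the totally split case}, Compos. Math. 146 (2010).
\bibitem{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).
\bibitem{SW} P.~Scholze, J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).
\bibitem{Tem} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, arXiv:1410.3079.
\bibitem{TX} Y.~Tian, L.~Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque 382 (2016).
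\bibitem{Urb} E.~Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).
\end{thebibliography}

\end{document}
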